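\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dv}{div}

\title{Nonexistence of regular solutions of the steady hyperdissipative Navier--Stokes equations in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
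For every $s\in(1,2]$ and all large $n$ we construct a smooth force, on $\R^n$ and on the torus, for which the steady Navier--Stokes equations with dissipation $(-\Delta)^s$ have no bounded solution of finite energy. The Leray solution is unique and suitable, and it has a self-similar point singularity. In contrast, for $s=1$ regular solutions are known to exist in every dimension.
\end{abstract}

\section{Introduction}
This paper concerns the existence of regular solutions of the steady fractional Navier--Stokes equations
\begin{align}\label{NS}
\begin{cases}
(-\Delta)^s u+(u\cdot\nabla)u+\nabla p=f,\\
\dv u=0,
\end{cases}
\end{align}
on $\Omega=\R^n$ or $\Omega=\TT^n=(\R/2\pi\mathbb Z)^n$, in the hyperdissipative range $1<s\le2$. The force $f$ is smooth and divergence-free, and on the torus $u$ and $f$ have mean zero. Solutions of \eqref{NS} are the equilibria of
\begin{align}\label{NSt}
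\begin{cases}
\partial_t v+(-\Delta)^s v+(v\cdot\nabla)v+\nabla p=f,\\
\dv v=0.
\end{cases}
\end{align}
Leray's method gives a solution of \eqref{NS} in $\dot H^s$, a space which is supercritical for the scaling $u\mapsto\lambda^{2s-1}u(\lambda x)$ when $n>6s-2$. Let $\mc S$ be the set of points near which $u$ is not bounded. There are two basic questions in the supercritical range. Is $\mc S$ empty for every suitable weak solution? If not, is there at least one solution for which it is empty? We show that in high dimensions the answer to both is no.

\subsection{Previous results}
For $s=1$, weak solutions are regular when $n\le4$ \cite{Ge}. Following Caffarelli--Kohn--Nirenberg \cite{CKN}, Struwe \cite{St88} proved that $\mc H^1(\mc S)=0$ for suitable weak solutions when $n=5$, and Dong--Strain \cite{DS} treated $n=6$. Partial regularity for $s<1$ is due to Tang--Yu \cite{TY}. For $1<s<2$ and $n=5$, E.~Chen \cite{Ch} used the methods of Colombo--De Lellis--Massaccesi \cite{CDM} to show that $\mc H^{7-6s}(\mc S)=0$ if $s<7/6$ and $\mc S=\emptyset$ otherwise. These theorems do not decide whether singular points occur.

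When $s=1$ the second question has a positive answer for forces of any size. This was proved by Frehse--R\r{u}\v{z}i\v{c}ka \cite{FR1,FR2} on $\TT^n$ for $5\le n\le15$, by Struwe \cite{St95} on $\R^5$, and by Li--Yang \cite{LY} on $\R^n$ for $5\le n\le15$. Recently Wang--Yang \cite{WY} covered all $n\ge16$, for mean-zero $f\in L^\infty(\TT^n)$ and for $f\in L^\infty\cap L^{2n/(n+2)}(\R^n)$. Scale-invariant point singularities are also excluded when $s=1$ and $n\ge4$. Smooth unforced solutions on $\R^n\setminus\{0\}$ vanish if they are homogeneous of degree $-1$ (see \v{S}ver\'ak \cite{Sv}), and more generally if $|u|\le C/|x|$, by Bang--Gui--Liu--Wang--Xie \cite{BGLWX}; see also \cite{CWWYY}.

These existence and rigidity theorems use the maximum principle for the head pressure $|u|^2/2+p$, which is not available for $s>1$. One might still expect the conclusions to persist, because the dissipation is stronger. Our results show that they do not.

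\subsection{Main results}
Weak solutions and Leray solutions are defined in Section \ref{prelim}. Both belong to $\dot H^s$, and Leray solutions also satisfy the global energy inequality.

\begin{Thm}\label{main}
Let $1<s\le2$. There is $n_0=n_0(s)$ such that for $n\ge n_0$ and $\Omega=\R^n$ or $\TT^n$ there is a divergence-free force $f\in C^\infty(\Omega)$, with derivatives of every order $\geq 0$ in $L^1\cap L^\infty$, for which the following hold.
\begin{enumerate}[(a)]
\item Equation \eqref{NS} has exactly one Leray solution $u$. It is suitable, and satisfies the local energy inequality with equality.
\item The solution $u$ is smooth away from the origin. Near the origin it equals a nonzero field homogeneous of degree $1-2s$. Thus $\mc S=\{0\}$.
\item Equation \eqref{NS} has no bounded weak solution.
\end{enumerate}
On $\TT^n$, for each $0\le\ell\le n-n_0$ there is also a smooth force for which (a) and (c) hold and $\mc S=\{0\}\times\TT^\ell$.
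\end{Thm}

The singular solution attracts the whole flow, so that every solution of \eqref{NSt} becomes unbounded in finite or infinite time.

\begin{Cor}\label{attract}
Let $f$ and $u$ be the force and the solution on $\TT^n$ constructed in Theorem \ref{main}. Every mean-zero Leray--Hopf solution $v$ of \eqref{NSt} satisfies
\[
\|v(t)-u\|_{L^2}\le e^{-t/2}\|v(0)-u\|_{L^2},\qquad \lim_{t\to\infty}\|v(t)\|_{L^\infty}=\infty .
\]
\end{Cor}

Both statements follow, by way of Hardy's inequality, from the existence of self-similar solutions with a quantitative gradient bound.

\begin{Thm}\label{selfsim}
Let $1<s\le2$. For all large $n$ there is a distributional solution $(\bar u,\bar p)$ of \eqref{NS} on $\R^n$ with $f=0$, smooth away from the origin, such that $\bar u$ is nonzero, homogeneous of degree $1-2s$, and satisfies
\begin{align}\label{gradbound}
|\nabla\bar u(x)|\le C(s)\,n^s|x|^{-2s}.
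\end{align}
\end{Thm}

\begin{Rem}
The proof does not give a numerical value of $n_0(s)$. Our dimensions exceed $6s$, so they lie beyond the range of the partial regularity theorems above. The case $n=5$, $1<s<7/6$ of \cite{Ch} remains open.
\end{Rem}

The paper is organized as follows. Section \ref{prelim} contains the definitions, Hardy inequalities, and estimates for Riesz potentials which are uniform in the dimension. In Section \ref{limit} we solve the equation obtained from \eqref{NS} as $n\to\infty$. We prove Theorem \ref{selfsim} in Section \ref{finite}, and Theorem \ref{main} and Corollary \ref{attract} in Section \ref{final}. An elementary lemma on the Gamma function is proved in the Appendix.

As for notation, $|\nabla u|$ always denotes the operator norm of the matrix $\nabla u$. We write $\langle u,v\rangle_s=\int(-\Delta)^{s/2}u\cdot(-\Delta)^{s/2}v\,dx$ and $\|u\|_s^2=\langle u,u\rangle_s$. The exponent $s\in(1,2]$ is fixed and $n\ge30$ throughout. Constants denoted by $C$ do not depend on $n$.

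We end this section by describing the argument and its sources. We consider $O(m)\times O(k)$-equivariant flows with $m+k=n$, which have a scalar stream function and a scalar vorticity, as in \cite{CJL,JL}. When $m,k\to\infty$ proportionally, the Laplacian becomes a first order operator. Limits of this kind were used by Perelman \cite[Section 6]{Pe} and, for the axisymmetric Euler equations, by Miller \cite{Mi}. For homogeneous flows our limit equation is of Volterra type. It has an explicit solution of stagnation-point form, which is singular on a $k$-dimensional subspace. At certain resonant values of $k/n$ a second branch bifurcates from it, in the sense of Crandall--Rabinowitz \cite{CR}. Using Popov's frequency method \cite{Po,GLS}, we show that on this branch the singularity along the subspace disappears. We then return to finite $n$ by perturbation. The hypothesis $s>1$ is essential here: in the limit $(-\Delta)^{-s}$ gains only $s$ derivatives, while the nonlinearity loses one.

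Finally, the constant $n^s$ in \eqref{gradbound} is much smaller than the Hardy constant, which is of order $n^{2s}$, and this gives uniqueness. The use of a homogeneous singular solution which is also unique is familiar from counterexamples for elliptic systems \cite{DG,SY}. The comparison with the Hardy constant in high dimensions is familiar from the Gelfand problem \cite{BV}. The table summarizes the situation for large $n$.
\begin{center}
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
 & $s=1$ & $1<s\le2$\\ \hline
A regular solution for every smooth force on $\TT^n$ & yes \cite{WY} & no, Theorem \ref{main}\\ \hline
A nonzero self-similar solution, smooth on $\R^n\setminus\{0\}$ & no \cite{Sv,BGLWX} & yes, Theorem \ref{selfsim}\\ \hline
\end{tabular}}
\end{center}

\section{Weak solutions and preliminary estimates}\label{prelim}

\subsection{Leray solutions}
A test field is a smooth divergence-free field which has compact support if $\Omega=\R^n$ and mean zero if $\Omega=\TT^n$. Let $\mc V$ be the space of divergence-free fields in $\dot H^s(\Omega)$, taken in $L^{2n/(n-2s)}$ on $\R^n$ and with mean zero on $\TT^n$. Test fields are dense in $\mc V$.

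\begin{Def}
A field $v\in\mc V$ is a weak solution of \eqref{NS} if
\begin{align}\label{weak}
\langle v,\phi\rangle_s-\int v\cdot(v\cdot\nabla)\phi\,dx=\int f\cdot\phi\,dx
\end{align}
for all test fields $\phi$. It is a Leray solution if in addition $\|v\|_s^2\le\int f\cdot v\,dx$.
\end{Def}

Similarly, a Leray--Hopf solution of \eqref{NSt} is a weak solution in $C_w([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);\mc V)$ which satisfies the energy inequality on $[t_0,t]$ for all $t>t_0$, for $t_0=0$ and almost every $t_0>0$.

The solution $u$ of Theorem \ref{main} will belong to $H^4$ and satisfy
\begin{align}\label{lee}
\int(-\Delta)^su\cdot u\,\varphi\,dx=\int\Big(\frac{|u|^2}2+p\Big)u\cdot\nabla\varphi\,dx+\int f\cdot u\,\varphi\,dx,\qquad\varphi\in C_c^\infty(\Omega).
\end{align}
The inequality which defines suitable weak solutions in \cite{Ch} is obtained from \eqref{lee} by expressing the left side through the extension of $u$ to the half-space and replacing $=$ by $\le$. So \eqref{lee} implies that $u$ is suitable.

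\begin{Lem}\label{bounded}
If $f\in L^1\cap L^\infty$, every bounded weak solution is a Leray solution.
\end{Lem}
\begin{proof}
Let $1/q=1/2-(s-1)/n$, so that $\nabla:\mc V\to L^q$ is bounded. Since $n\ge6s$, both $2q'$ and $3$ are at least $2n/(n-2s)$. Hence a bounded $v\in\mc V$ lies in $L^{2q'}\cap L^3$, and we may take $\phi=v$ in \eqref{weak}. The cubic term is the integral of $\frac12\dv(|v|^2v)$, which vanishes because $v\in L^3$.
\end{proof}

\subsection{Hardy inequalities}
\begin{theorem}[Herbst \cite{He}, Yafaev \cite{Ya}]\label{hardy}
If $0<s<n/2$ and $w\in\dot H^s(\R^n)$, then
\[
H_n\int_{\R^n}\frac{|w|^2}{|x|^{2s}}\,dx\le\|w\|_s^2,\qquad H_n=4^s\,\frac{\Gamma(\frac{n+2s}4)^2}{\Gamma(\frac{n-2s}4)^2}.
\]
\end{theorem}

By Stirling's formula $H_n\sim(n/2)^{2s}$. On the torus we use the following local version.

\begin{Lem}\label{hardyT}
There is $\rho=\rho(n,s)\in(0,1)$ such that for all $\ell\ge0$ and all mean-zero $w\in H^s(\TT^n\times\TT^\ell)$,
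\[
H_n\int_{B_\rho\times\TT^\ell}\frac{|w(x,x')|^2}{|x|^{2s}}\,dx\,dx'\le9\|w\|_s^2 .
\]
\end{Lem}
\begin{proof}
Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Split an arbitrary $w\in H^s(\TT^n)$ as $w_1+w_2$, where $w_1$ contains the frequencies of size greater than $\Lambda$. We have $\|\chi w_1\|_{L^2}\le\|w_1\|_{L^2}$, and $\|\Delta(\chi w_1)\|_{L^2}\le2\|\Delta w_1\|_{L^2}$ if $\Lambda=\Lambda(n)$ is large. Interpolation gives $\|\chi w_1\|_{\dot H^s(\R^n)}\le2\|w\|_s$. Also $\|w_2\|_{L^\infty}$ is bounded by a multiple of $\|w\|_{L^2}$. So for small $\rho$, Theorem \ref{hardy} gives
\[
H_n^{1/2}\,\big\||x|^{-s}w\big\|_{L^2(B_\rho)}\le2\|w\|_s+\|w\|_{L^2}.
\]
Apply this for each $x'$, take the $L^2$ norm in $x'$, and use $\|w\|_{L^2}\le\|w\|_s$ for mean-zero $w$.
\end{proof}

\subsection{Riesz potentials in high dimensions}
Fix $\alpha,\beta>0$ with $\alpha+\beta=1$, and let $k=\lfloor\beta n\rfloor$ and $m=n-k$. For an integer $l\ge0$ and $x=(y,z)\in\R^{m+2l}\times\R^{k+2l}$ put
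\[
X=\frac{|y|^2}{2n},\qquad Y=\frac{|z|^2}{2n},\qquad R=X+Y,
\]
and let $Q=[0,\infty)^2\setminus\{0\}$. On functions of $(X,Y)$ the Laplacian of $\R^{m+2l}\times\R^{k+2l}$ is
\[
\Delta_l=\frac{m+2l}n\partial_X+\frac{k+2l}n\partial_Y+\frac2n\big(X\partial_X^2+Y\partial_Y^2\big).
\]
On this space $\Delta(y_az_bF)=y_az_b\Delta_{l+1}F$ for $F=F(X,Y)$. The same identity therefore holds for the heat semigroups (this is Bochner's relation). Integrating in time gives
\begin{align}\label{bochner}
(-\Delta)^{-\sigma}(y_az_bF)=y_az_b(-\Delta_{l+1})^{-\sigma}F
\end{align}
whenever the potentials converge absolutely. We write $I_n^\sigma=(-\Delta_1)^{-\sigma}$. The formal limits of $-\Delta_1$ and $I_n^\sigma$ are
\[
T=-\alpha\partial_X-\beta\partial_Y,\qquad T^{-\sigma}F(X,Y)=\frac1{\Gamma(\sigma)}\int_0^\infty t^{\sigma-1}F(X+\alpha t,Y+\beta t)\,dt .
\]

A smooth function on $Q$ which is homogeneous of degree $-d$ has the form $F=R^{-d}g(\theta)$, where $\theta=Y/R\in[0,1]$. With $D=\partial_Y-\partial_X$ we have $D^lF=R^{-d-l}g^{(l)}(\theta)$. Given $r>0$ and $\mu\in\R$, let $\mc A_d^\mu$ be the Banach space of such $F$ with norm
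\[
\sum_{l\ge0}(1+l)^\mu\frac{r^l}{l!}|F|_l,\qquad|F|_l=\sup_{[0,1]}|g^{(l)}|.
\]
If $g$ is real analytic on $[0,1]$, then $F\in\mc A_d^0$ for small $r$. By the Leibniz rule, multiplication $\mc A_d^0\times\mc A_{d'}^0\to\mc A_{d+d'}^0$ is bounded, and so is multiplication by $\theta$ on each $\mc A_d^\mu$. Since
\[
Y\partial_YF=R^{-d}\big(\theta(1-\theta)g'-d\,\theta g\big),\qquad X\partial_XF=-d\,F-Y\partial_YF,
\]
the operators $X\partial_X$ and $Y\partial_Y$ are bounded from $\mc A_d^\mu$ to $\mc A_d^{\mu-1}$. By the Arzel\`a--Ascoli theorem the embedding $\mc A_d^\mu\subset\mc A_d^{\mu'}$ is compact for $\mu'<\mu$.

\begin{Lem}\label{riesz}
Let $d>\sigma>0$ and $\mu\in\R$. The operators $T^{-\sigma}$ and $I_n^\sigma$ are bounded from $\mc A_d^\mu$ to $\mc A_{d-\sigma}^{\mu+\sigma}$, uniformly for large $n$. If $\mu'<\mu+\sigma$, then $I_n^\sigma\to T^{-\sigma}$ in the norm of operators from $\mc A_d^\mu$ to $\mc A_{d-\sigma}^{\mu'}$.
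\end{Lem}
\begin{proof}
The rotation field $y_1\partial_{z_1}-z_1\partial_{y_1}$ commutes with Riesz potentials and sends $F$ to $n^{-1}y_1z_1DF$. By \eqref{bochner} and induction,
\begin{align}\label{commute}
D^lI_n^\sigma F=(-\Delta_{l+1})^{-\sigma}D^lF
\end{align}
in the open quadrant. In $\R^N$, for $\sigma<q<N/2$, we have the classical formula
\[
(-\Delta)^{-\sigma}|x|^{-2q}=4^{-\sigma}\frac{\Gamma(q-\sigma)\Gamma(N/2-q)}{\Gamma(q)\Gamma(N/2-q+\sigma)}|x|^{2\sigma-2q}.
\]
Take $N=n+4l+4$ and $q=d+l$. Since the Riesz kernel is positive, for $n\geq 4d$ we get
\begin{align}\label{gain}
|I_n^\sigma F|_l\le\Big(\frac n2\Big)^\sigma\frac{\Gamma(d+l-\sigma)}{\Gamma(d+l)}\,\frac{\Gamma(n/2+2+l-d)}{\Gamma(n/2+2+l-d+\sigma)}\,|F|_l\le C(1+l)^{-\sigma}|F|_l,
\end{align}
with $C$ independent of $l$. In the same way $|T^{-\sigma}F|_l\le\frac{\Gamma(d+l-\sigma)}{\Gamma(d+l)}|F|_l$. This proves the first assertion.

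By these bounds, the terms with $l\ge L$ contribute $O(L^{\mu'-\mu-\sigma})$ to the norm of $I_n^\sigma-T^{-\sigma}$, uniformly in $n$. So it suffices to prove, for each fixed $l$, that
\begin{align}\label{lln}
|(I_n^\sigma-T^{-\sigma})F|_l\le Cn^{-1/2}\big(|F|_l+|F|_{l+1}\big)
\end{align}
for large $n$, where $C$ may now depend on $l$. Take $x\in\R^N$ with $R=1$. Let $X_t,Y_t,R_t$ be the values of $X,Y,R$ at $x+\sqrt{2t}\,Z$, where $Z$ is a standard Gaussian vector. With $M=m+2l+2$, the variable $X_t$ has mean $X+tM/n$ and variance $4tX/n+2t^2M/n^2$, and similarly for $Y_t$. Hence
\[
\mathbb E\,|(X_t,Y_t)-(X+\alpha t,Y+\beta t)|^2\le C(1+t)^2/n .
\]
For fixed $a>0$ and large $n$ we also have $\mathbb ER_t^{-a}\le C(1+t)^{-a}$. Indeed, this expectation is at most $1$ because $|x|^{-2a}$ is superharmonic, and it is at most its value for $x=0$, which is $(n/2t)^a\Gamma(N/2-a)/\Gamma(N/2)$.

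The function $G=D^lF$ satisfies $|\nabla_{X,Y}G|\le C(|F|_l+|F|_{l+1})R^{-q-1}$, and $R$ is affine on segments. The mean value theorem and the Cauchy--Schwarz inequality now give
\[
|\mathbb E\,G(X_t,Y_t)-G(X+\alpha t,Y+\beta t)|\le Cn^{-1/2}(1+t)^{-q}\big(|F|_l+|F|_{l+1}\big).
\]
Integrating against $t^{\sigma-1}/\Gamma(\sigma)$ and using \eqref{commute} proves \eqref{lln}.
\end{proof}

\section{The limit equation}\label{limit}
We will see in Section \ref{finite} that, as $n\to\infty$, the equation for the stream function of a self-similar flow becomes
\begin{align}\label{L}
\psi=T^{-s-1}(Y\partial_Y+\gamma)T(\psi^2),
\end{align}
where $\psi$ is homogeneous of degree $-s$ and $\gamma=1+(2s-1)\beta\in(1,2s)$. Replacing $\psi(X,Y)$ by $\psi(\alpha X,\beta Y)$ preserves $Q$ and $Y\partial_Y$, and turns $T$ into $-\partial_X-\partial_Y$. In this section we use this normalization of $T$, so that $\gamma$ is the only parameter. The main result of the section is the following.

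\begin{Prop}\label{limitprop}
For some $\gamma\in(1,2s)$, equation \eqref{L} has a nonzero solution $\psi$ which is homogeneous of degree $-s$ and real analytic on $Q$, including the two axes. Moreover the linearization of \eqref{L} at $\psi$ has no nonzero solution with these two properties.
\end{Prop}

We first construct nondegenerate solutions near the diagonal $X=Y$ in Lemma \ref{branch}. We then use Lemma \ref{front} to continue them to the axis $X=0$.

\subsection{Power series and resonances}
Every convex sector around the diagonal is invariant under $(X,Y)\mapsto(X+t,Y+t)$ for $t\ge0$, so \eqref{L} makes sense for germs along the diagonal. For $\delta>0$ we use the coordinates $X$ and $\zeta=\delta(Y-X)$, in which $T=-\partial_X$ and \eqref{L} reads
\begin{align}\label{Ld}
\psi=T^{-s-1}\big((\zeta+\delta X)\partial_\zeta+\gamma\big)T(\psi^2).
\end{align}
We will also consider \eqref{Ld} for $\delta=0$. Write $\psi=X^{-s}U(\xi)$, where $\xi=\zeta/X$ and $U=\sum_{i\ge0}U_i\xi^i$. Since $T^{-\sigma}X^{-a}=\frac{\Gamma(a-\sigma)}{\Gamma(a)}X^{\sigma-a}$, for convergent series \eqref{Ld} is equivalent to
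\begin{align}\label{rec}
U=\mc K(U^2),\qquad(\mc KE)_i=\frac{(i+\gamma)E_i+\delta e_iE_{i+1}}{\lambda(i)},
\end{align}
where
\[
\lambda(\sigma)=\frac{\Gamma(2s+\sigma)}{\Gamma(s+\sigma)},\qquad e_i=\frac{(i+1)(2s+i+1)}{2s+i}.
\]
Let $\mc W_a$ be the Banach algebra of real series with norm $\sum|U_i|a^i$. Because $\lambda(i)\sim i^s$ and $s>1$, the operator $\mc K$ is compact on every $\mc W_a$.

The constant $c_\gamma=\lambda(0)/\gamma$ solves \eqref{rec}. It corresponds to $\psi=c_\gamma X^{-s}$, which is singular on the axis $X=0$. The linearization of \eqref{rec} at $c_\gamma$ is
\begin{align}\label{linrec}
\big(\lambda(i)-2\lambda(0)(1+i/\gamma)\big)\phi_i=2c_\gamma\delta e_i\phi_{i+1},\qquad i\ge0 .
\end{align}
Since $\lambda(1)=2\lambda(0)$, the coefficient on the left vanishes exactly when $i\ge2$ and $\gamma$ equals the resonance
\[
\gamma_i=\frac{i}{\lambda(i)/(2\lambda(0))-1}.
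\]

Equation \eqref{L} also has a symmetry. Put $\gamma'=2s+1-\gamma$. On functions of degree $-2s-1$ we have $Y\partial_Y+\gamma=-(X\partial_X+\gamma')$. Therefore
\begin{align}\label{sym}
\psi(X,Y)\mapsto-\psi(Y,X)
\end{align}
exchanges solutions with parameter $\gamma$ and solutions with parameter $\gamma'$. In particular $-c_{\gamma'}Y^{-s}$ is a second explicit solution of \eqref{L}. The next lemma, proved in the Appendix, selects the resonance that we use.

\begin{Lem}\label{choice}
There is $j\ge2$ with $\gamma_j\in(1,2s)$ such that
\begin{enumerate}[(a)]
\item $\gamma_i\ne\gamma_j$ for $i\ne j$, and $\gamma_i\ne2s+1-\gamma_j$ for all $i\geq 2$;
\item for some $b>0$ and all $\kappa\in\R$,
\[
\operatorname{Re}\frac{\ii\kappa(\gamma_j+\ii\kappa)}{\lambda(\ii\kappa)}\ge b\,\frac{\kappa^2}{1+\kappa^2}.
\]
\end{enumerate}
\end{Lem}

We fix this $j$ and write $c=c_{\gamma_j}$.

\subsection{The bifurcating branch}
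\begin{Lem}\label{branch}
There are $\eta>0$, $\delta_0\in(0,1)$, and a continuous family $(U^\delta,\gamma^\delta)\in\mc W_1\times(1,2s)$ of solutions of \eqref{rec}, defined for $0\le\delta<\delta_0$, such that
\begin{enumerate}[(a)]
\item $\gamma^0=\gamma_j$ and $U^0=c-\eta\xi^j+O(\xi^{j+1})$;
\item for $\delta>0$ the equation $\phi=2\mc K(U^\delta\phi)$ has no nonzero solution with positive radius of convergence.
\end{enumerate}
\end{Lem}
\begin{proof}
\emph{Step 1: construction.} We seek $U=c_\gamma-\eta W$ with $W_j=1$. Then
\begin{align}\label{Psi}
U-\mc K(U^2)=-\eta\Psi,\qquad\Psi=W-\mc K(2c_\gamma W-\eta W^2).
\end{align}
When $\eta=\delta=0$, the pair $(W,\gamma)=(\xi^j,\gamma_j)$ solves $\Psi=0$. At this point $D_W\Psi$ is diagonal. Its entries tend to $1$, and by Lemma \ref{choice}(a) only the $j$th vanishes. Moreover $\partial_\gamma\Psi=\frac{2j\lambda(0)}{\gamma_j^2\lambda(j)}\xi^j$. Hence
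\begin{align}\label{iso}
D_{(W,\gamma)}\Psi:\{\phi\in\mc W_1:\phi_j=0\}\times\R\to\mc W_1\quad\text{is an isomorphism.}
\end{align}
The implicit function theorem gives locally unique solutions $W(\eta,\delta)$, $\gamma(\eta,\delta)$, which are analytic in a small square around $(0,0)$, and \eqref{iso} holds along them.

When $\delta=0$ the same argument applies in the subspace $\xi^j\mc W_1$. By uniqueness $W(\eta,0)=\xi^j+O(\xi^{j+1})$, and then the $j$th coefficient of $\Psi=0$ gives $\gamma(\eta,0)=\gamma_j$. When $\eta=0$ the equation $\Psi=0$ is \eqref{linrec}, which for $\gamma=\gamma_j$ has a polynomial solution $\xi^j+O(\delta)$, monic of degree $j$. So $\gamma(0,\delta)=\gamma_j$ as well.

\emph{Step 2: $\partial_\eta\gamma$ does not vanish identically.} Suppose that it does, so that $\gamma\equiv\gamma_j$, and fix a small $\delta>0$. A formal solution of \eqref{rec} with $U_0=1/\nu$ is determined by $\nu$. Indeed, $P=\nu U$ satisfies $P_0=1$ and
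\[
P_{i+1}=\frac{\nu\lambda(i)P_i-(i+\gamma)(P^2)_i}{2\delta e_i}-\frac12\sum_{l=1}^iP_lP_{i+1-l}.
\]
Thus $P_i=P_i(\nu)$ is a polynomial of degree at most $i$. The solutions from Step 1 are distinct for distinct $\eta$, since $U_j=-\eta$. So the corresponding values of $\nu$ fill a nondegenerate interval, and on a compact subinterval $|P_i(\nu)|\le C$ for all $i$. By Bernstein's lemma on the growth of polynomials \cite[Theorem 5.5.7]{Ra}, on each compact subset of $\mathbb C$ we have $|P_i(\nu)|\le CM^i$ for some $M$. Consequently $\nu^{-1}\sum P_i(\nu)\xi^i$ is holomorphic in $(\nu,\xi)$ near $(\nu_*,0)$ for every $\nu_*\ne0$.

Take $\nu_*=-1/c_{\gamma'}$. For this value the series represents the second explicit solution $-c_{\gamma'}Y^{-s}$, because the two have the same constant term. Differentiating in $\nu$, we obtain an analytic germ which solves the linearization of \eqref{L} at that solution and does not vanish on the diagonal. By \eqref{sym}, equation \eqref{linrec} with $\gamma'$ in place of $\gamma$ then has a convergent solution with $\phi_0\ne0$. But $\gamma'$ is not a resonance, by Lemma \ref{choice}(a). So every $\phi_i$ is nonzero and $|\phi_{i+1}/\phi_i|$ grows like $i^{s-1}$. This contradicts convergence.

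\emph{Step 3: nondegeneracy.} By Step 2 and analyticity we can fix a small $\eta>0$ such that $\partial_\eta\gamma(\eta,\delta)\ne0$ for all small $\delta>0$. This defines $(U^\delta,\gamma^\delta)$, and (a) holds by Step 1.

Let $\delta>0$ and $\Phi(U,\gamma)=U-\mc K(U^2)$. Put $L=D_U\Phi=D_W\Psi$, evaluated at this solution. Differentiating $\Phi=0$ along the branch in $\eta$ shows that $\partial_\gamma\Phi$ lies in the range of $L$ on $\mc W_1$. By \eqref{Psi} we have $-\eta\,\partial_\gamma\Psi=\partial_\gamma\Phi+L(\partial_\gamma c_\gamma)$, so $\partial_\gamma\Psi$ lies in this range too. By \eqref{iso}, $L$ maps $\mc W_1$ onto itself.

For $0<a\le1$, the operator $L$ on $\mc W_a$ is the identity minus a compact operator, and its range contains the dense subspace $\mc W_1$. It is therefore surjective, and hence injective. This proves (b).
\end{proof}

\subsection{Continuation to the axis}
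The series $U^\delta$ defines $\psi$ on the sector $|\zeta|<X$. For $0<\delta<1$ this sector contains the axis $Y=0$, on which $\zeta=-\delta X$. To reach the other axis we restrict $\psi$ to the line $\zeta=1$, and put $h^\delta(X)=X^{-s}U^\delta(1/X)$ for $X>1$.

On this line $\partial_\zeta=XT-2s-1$ on functions of degree $-2s-1$. A direct computation with $T=-\partial_X$ gives
\begin{multline*}
\big[(1+\delta X)(XT-2s-1)+\gamma\big]TE\\
=T^2\big((X+\delta X^2)E\big)+T\big((\gamma+1-2s+\delta(3-2s)X)E\big)+\delta(1-2s)E .
\end{multline*}
We apply $T^{-s-1}$ with $E=h^2$ and integrate by parts. All integrals converge, and there are no boundary terms, because $E=O(X^{-2s})$, $E'=O(X^{-2s-1})$ and $s>1$. Thus \eqref{Ld} on $\zeta=1$ is equivalent to
\begin{align}\label{volterra}
h=T^{1-s}\big((X+\delta X^2)h^2\big)+T^{-s}\big((\gamma+1-2s+\delta(3-2s)X)h^2\big)+\delta(1-2s)T^{-s-1}(h^2).
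\end{align}
For $X\le2$ this has the form
\begin{align}\label{volterra2}
h(X)=g(X)+\int_X^2(X'-X)^{s-2}\Pi(X,X')h(X')^2\,dX'.
\end{align}
Here $\Pi$ is a polynomial, and $g$ is the same integral over $[2,\infty)$, where $h=h^\delta$ is already known. Both $\Pi$ and $g$ are continuous in $\delta$, locally uniformly in their arguments.

Equation \eqref{volterra2} is a Volterra equation with an integrable kernel. It has a unique maximal continuous solution, which continues to the left as long as it stays bounded \cite[Chapter 12]{GLS}. We again call it $h^\delta$. The linearization on $C([a,2])$ is the identity minus a linear Volterra operator, so it is invertible. The implicit function theorem then has two consequences.

First, existence on a compact interval $[a,2]$ persists under small changes of $\delta$. Second, $h^\delta$ is real analytic on its open interval of existence. To see this, note that $h^\delta(\cdot+t)$ solves an equation of the form \eqref{volterra2} whose data $\Pi$ and $g$ extend holomorphically to complex $|t|<1/2$, because $h^\delta$ is holomorphic for $\operatorname{Re}X>1$. Its solution is therefore analytic in $t$ near $0$.

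\begin{Lem}\label{front}
The solution $h^0$ exists on an open interval containing $[0,\infty)$.
\end{Lem}
\begin{proof}
For positive $X$ in the interval of existence put $\tau=-\log X$ and $V(\tau)=X^sh^0(X)$. Then $V$ is smooth on an interval $(-\infty,\tau_*)$, and $V(\tau)=U^0(e^\tau)$ for $\tau<0$. Equation \eqref{volterra} with $\delta=0$ becomes $V=K*V^2$, where $K(t)=0$ for $t<0$ and
\[
K(t)=\frac{e^{-st}(1-e^{-t})^{s-2}}{\Gamma(s)}\big[s-1+(\gamma_j+1-2s)(1-e^{-t})\big],\qquad t>0 .
\]
By Euler's Beta integral,
\[
\int_0^\infty e^{-\ii\kappa t}K(t)\,dt=\frac{\gamma_j+\ii\kappa}{\lambda(\ii\kappa)} .
\]
In particular $\int K=1/c$. So with $F=V^2-c^2$ we have $V-c=K*F$.

We first show that $V$ is bounded. Fix $\tau_1<\tau_*$ and let $F_1=F\mathbf 1_{(-\infty,\tau_1)}$. This function is integrable and has bounded variation. Hence $(K*F_1)'\in L^1$ and $\widehat{F_1}(\kappa)=O((1+|\kappa|)^{-1})$. Since $K$ is supported in $[0,\infty)$, Parseval's identity gives
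\[
\frac13(V(\tau_1)-c)^2(V(\tau_1)+2c)=\int_{-\infty}^{\tau_1}FV'\,d\tau=\int_\R F_1\,(K*F_1)'\,d\tau=\frac1{2\pi}\int_\R\operatorname{Re}\frac{\ii\kappa(\gamma_j+\ii\kappa)}{\lambda(\ii\kappa)}\,|\widehat{F_1}|^2\,d\kappa .
\]
The last step is justified by mollification, because the product of the two transforms is $O(|\kappa|^{-s})$ and hence integrable.

Let $G(t)=e^{-t}\mathbf 1_{t>0}$ and $J=(G*F)'=F-G*F$. On $(-\infty,\tau_1)$ the function $J$ agrees with $(G*F_1)'$, whose transform is $\frac{\ii\kappa}{1+\ii\kappa}\widehat{F_1}$. Lemma \ref{choice}(b) therefore gives
\begin{align}\label{popov}
(V(\tau_1)-c)^2(V(\tau_1)+2c)\ge3b\int_{-\infty}^{\tau_1}J^2\,d\tau .
\end{align}
As $\tau\to-\infty$ we have $V-c\sim-\eta e^{j\tau}$ and $J\sim-\frac{2cj\eta}{j+1}e^{j\tau}$. So the right side of \eqref{popov} is positive for every $\tau_1$. Since $V$ starts below $c$, it follows that $-2c<V<c$. Hence $\tau_*=\infty$. By \eqref{popov} again, $J\in L^2(\R)$ and $\limsup_{\tau\to\infty}V<c$.

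Next we show that $V\to0$ as $\tau\to\infty$. The function $V=K*V^2$ is uniformly continuous. So every sequence of translates $V(\cdot+\tau_i)$ with $\tau_i\to\infty$ has a locally uniform subsequential limit $V_\infty$, and $V_\infty=K*V_\infty^2$. Since $J\in L^2$, the function $F_\infty=V_\infty^2-c^2$ satisfies $(G*F_\infty)'=F_\infty-G*F_\infty=0$. Thus $V_\infty$ is a constant with $V_\infty=V_\infty^2/c$. It is not $c$, so it is $0$.

Finally we determine the rate. Fix $\sigma\in(s/2,s)$, and choose $\tau_0$ such that $|V|\,\|e^{\sigma t}K\|_{L^1}\le1/2$ on $[\tau_0,\infty)$. The equation $V=K*V^2$ shows that the finite quantity $M(\tau_1)=\sup_{\tau\le\tau_1}e^{\sigma\tau}|V(\tau)|$ satisfies $M(\tau_1)\le C+M(\tau_1)/2$. Hence $|V|\le Ce^{-\sigma\tau}$, and so $e^{s\tau}V^2\in L^1\cap L^\infty(\R)$. Since $e^{st}K\in L^1+L^\infty$, the function
\[
h^0=e^{s\tau}V=(e^{st}K)*(e^{s\tau}V^2)
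\]
is bounded for $X>0$. It therefore continues past $X=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limitprop}]
By Lemma \ref{front} and the two facts preceding it, for small $\delta>0$ the function $h^\delta$ exists and is real analytic on an open interval containing $[0,\infty)$. Fix such a $\delta$ and let $\gamma=\gamma^\delta$. Define
\[
\psi=X^{-s}U^\delta(\zeta/X)\quad\text{for }|\zeta|<X,\qquad\psi=\zeta^{-s}h^\delta(X/\zeta)\quad\text{for }\zeta>0,\ X\ge0 .
\]
The two sets cover $Q$, and the definitions agree on the overlap. So $\psi$ is a nonzero real analytic solution of \eqref{L} on $Q$. By Lemma \ref{branch}(b), an analytic homogeneous solution of the linearized equation vanishes near the diagonal, and hence on all of $Q$.
\end{proof}

\section{Proof of Theorem \ref{selfsim}}\label{finite}
Let $\gamma$ be given by Proposition \ref{limitprop}, and put $\beta=(\gamma-1)/(2s-1)\in(0,1)$ and $\alpha=1-\beta$. We return to the variables of Section \ref{prelim}, with $T=-\alpha\partial_X-\beta\partial_Y$, and write $\psi_\infty$ for the solution of \eqref{L}. We first reduce \eqref{NS} to a scalar equation in Lemma \ref{reduce}, and then solve that equation in Lemma \ref{fixed}.

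To a function $\psi(X,Y)$ we associate the field on $\R^n=\R^m\times\R^k$ given by
\begin{align}\label{field}
\mathbf u[\psi]=(Ay,Bz),\qquad A=\frac kn\psi+\frac2nY\partial_Y\psi,\qquad B=-\frac mn\psi-\frac2nX\partial_X\psi .
\end{align}
Its divergence is $(m+2X\partial_X)A+(k+2Y\partial_Y)B=0$. We have $\nabla A=n^{-1}(y\,\partial_XA,z\,\partial_YA)$, similarly for $B$, and $|x|^2/n=2R$. Therefore
\begin{align}\label{opnorm}
|\nabla\mathbf u[\psi]|\le C\sum_{i=0}^2R^i|\nabla_{X,Y}^i\psi|
\end{align}
with an absolute constant $C$. For $\omega\in\mc A_{s+1}^0$ let $\psi=I_n^1\omega$, define $A$ and $B$ by \eqref{field}, and put
\[
\mc N_n(\omega)=-2\partial_X(XA\omega)-2\partial_Y(YB\omega),\qquad\mc F_n(\omega)=I_n^s\mc N_n(\omega).
\]

\begin{Lem}\label{reduce}
If $\omega=\mc F_n(\omega)\ne0$, then $\bar u=\mathbf u[I_n^1\omega]$ is a nonzero distributional solution of \eqref{NS} on $\R^n$ with $f=0$. It is homogeneous of degree $1-2s$, and both $\bar u$ and its pressure are smooth away from the origin.
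\end{Lem}
\begin{proof}
All the fields below are homogeneous, smooth away from the origin, and locally integrable together with their first derivatives. So identities among them on $\R^n\setminus\{0\}$ hold in distributions on $\R^n$. Identify vector fields with $1$-forms. Then $\bar u=n(A\,dX+B\,dY)$. Since $\partial_XB-\partial_YA=-\Delta_1\psi=\omega$, we have
\[
d\bar u=n\,\omega\,dX\wedge dY=\frac{\omega}n\sum_{a,b}y_az_b\,dy_a\wedge dz_b .
\]
In particular $\bar u\ne0$. The exterior derivative of $(\bar u\cdot\nabla)\bar u$ is the Lie derivative of $d\bar u$ along $\bar u$. As $\bar u\cdot\nabla X=2XA$ and $\bar u\cdot\nabla Y=2YB$, this gives
\[
d\big((\bar u\cdot\nabla)\bar u\big)=-n\,\mc N_n(\omega)\,dX\wedge dY .
\]
Let $\bar p=(-\Delta)^{-1}\dv((\bar u\cdot\nabla)\bar u)$ and
\[
w=\bar u+(-\Delta)^{-s}\big((\bar u\cdot\nabla)\bar u+\nabla\bar p\big).
\]
Then $\dv w=0$, and \eqref{bochner} gives $dw=n(\omega-\mc F_n(\omega))\,dX\wedge dY=0$. So $w$ is harmonic on $\R^n$ and homogeneous of negative degree. Hence $w=0$, which implies \eqref{NS}.
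\end{proof}

Let $\omega_\infty=T\psi_\infty$, so that $\psi_\infty=T^{-1}\omega_\infty$. Choose the parameter $r$ in the norms so that $\omega_\infty\in\mc A_{s+1}^0$.

\begin{Lem}\label{fixed}
For large $n$ there are fixed points $\omega_n$ of $\mc F_n$ with $\omega_n\to\omega_\infty$ in $\mc A_{s+1}^0$.
\end{Lem}
\begin{proof}
By Lemma \ref{riesz}, $I_n^1$ is uniformly bounded from $\mc A_{s+1}^0$ to $\mc A_s^1$, and converges to $T^{-1}$ in norm as an operator into $\mc A_s^0$. Hence the maps $\omega\mapsto A$ and $\omega\mapsto B$ converge to $\beta T^{-1}$ and $-\alpha T^{-1}$ in the norm of operators from $\mc A_{s+1}^0$ to $\mc A_s^0$. It follows that the quadratic maps $\mc N_n:\mc A_{s+1}^0\to\mc A_{2s+1}^{-1}$ converge in norm to
\[
\mc N_\infty(\omega)=2\alpha\,\partial_Y(Y\psi\omega)-2\beta\,\partial_X(X\psi\omega),\qquad\psi=T^{-1}\omega .
\]
The function $E=2\psi\omega=T(\psi^2)$ has degree $-2s-1$, so $\partial_X(XE)+\partial_Y(YE)=(1-2s)E$. Therefore
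\[
\mc N_\infty(\omega)=\big(Y\partial_Y+1+(2s-1)\beta\big)E=(Y\partial_Y+\gamma)T(\psi^2).
\]

Now apply Lemma \ref{riesz} with $\sigma=s$, $\mu=-1$ and $\mu'=0$, which is allowed because $s>1$. We find that $\mc F_n\to\mc F_\infty=T^{-s}\mc N_\infty$ in norm as quadratic maps of $\mc A_{s+1}^0$, and hence in $C^1$ on bounded sets.

The equation $\omega=\mc F_\infty(\omega)$ is \eqref{L} for $\psi=T^{-1}\omega$, so $\omega_\infty$ solves it. The derivative $D\mc F_\infty(\omega_\infty)$ maps $\mc A_{s+1}^0$ boundedly into $\mc A_{s+1}^{s-1}$, so it is compact on $\mc A_{s+1}^0$. By Proposition \ref{limitprop} the operator $L=I-D\mc F_\infty(\omega_\infty)$ is injective, and therefore invertible. Given any sufficiently small closed ball around $\omega_\infty$, the map $\omega\mapsto\omega-L^{-1}(\omega-\mc F_n(\omega))$ is a contraction of that ball for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selfsim}]
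For large $n$ we have $\omega_n\ne0$, so Lemma \ref{reduce} applies. The functions $\psi_n=I_n^1\omega_n$ are bounded in $\mc A_s^0$. Hence
\begin{align}\label{psibound}
\sum_{i=0}^2R^i|\nabla_{X,Y}^i\psi_n|\le CR^{-s}=C(2n)^s|x|^{-2s}.
\end{align}
Together with \eqref{opnorm}, this gives \eqref{gradbound}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}
We localize $\bar u$ by cutting off its stream function. Fix a smooth function $\chi$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$, and put $\chi_\eps=\chi(|x|^2/\eps^2)=\chi(2nR/\eps^2)$. With $\rho$ as in Lemma \ref{hardyT} and $0<\eps<\rho/2$, let
\[
u=\mathbf u[\chi_\rho\psi_n],\qquad u_\eps=\mathbf u[(\chi_\rho-\chi_\eps)\psi_n].
\]
These fields are divergence-free and supported in $B_\rho$, so they have integral zero. We also regard them as fields on $\TT^n$. The quantities $R^i|\nabla_{X,Y}^i\chi_\eps|$ are bounded independently of $n$ and $\eps$. So \eqref{opnorm} and \eqref{psibound} give
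\begin{align}\label{cutbound}
|\nabla u|+|\nabla u_\eps|\le C_1n^s|x|^{-2s}\mathbf 1_{B_\rho},
\end{align}
with $C_1=C_1(s)$. Choose $n_0$ so large that Theorem \ref{selfsim} applies and $18C_1n^s\le H_n$ for all $n\ge n_0$. By Theorem \ref{hardy} and Lemma \ref{hardyT},
\begin{align}\label{small}
\int|\nabla u|\,|w|^2\,dx\le\frac12\|w\|_s^2\qquad\text{for all }w\in\mc V .
\end{align}

\begin{Lem}\label{force}
Let $p=(-\Delta)^{-1}\partial_a\partial_b(u_au_b)$ and $f=(-\Delta)^su+(u\cdot\nabla)u+\nabla p$. Then $f$ is smooth and divergence-free, it lies in $L^1\cap L^\infty$ together with all its derivatives, and \eqref{lee} holds.
\end{Lem}
\begin{proof}
First let $\Omega=\R^n$. Clearly $\dv f=0$. Since $u$ is smooth away from the origin, so is $f$. On $B_{\rho/2}$ we have $u=\bar u$, and therefore
\[
f=(-\Delta)^s(u-\bar u)+\nabla(p-\bar p)\qquad\text{on }B_{\rho/2}.
\]
The field $u-\bar u$ is smooth and bounded on $\R^n$ with all its derivatives, and $p-\bar p$ is harmonic on $B_{\rho/2}$. So $f$ is smooth there as well. For $|x|\geq 2$, $f$ is a sum of convolutions of the compactly supported integrable functions $u$ and $u\otimes u$ with kernels which are smooth away from the origin and homogeneous of degree $-n-2s$ and $-n-1$. Hence $f$ and its derivatives are $O(|x|^{-n-1})$.

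Comparing Fourier coefficients shows that the force on $\TT^n$ is the periodization of the force on $\R^n$, so it is smooth. It has mean zero by its definition.

Finally, near the origin $u=O(|x|^{-3})$ and $|\nabla^4u|+|u||\nabla u|=O(|x|^{-7})$. As $n\ge30$, we have $u\in H^4\cap L^6$ and $u\otimes u,\ p\in H^1$. So \eqref{NS} holds in $L^2$. Multiplying it by $\varphi u$ and integrating by parts gives \eqref{lee}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be as in Lemma \ref{force}. Part (b) holds for $u$ by construction. The functions $f$, $(u\cdot\nabla)u$ and $\nabla|u|^2$ lie in $L^1\cap L^2$, so they define bounded functionals on $\mc V$. By density, every $v\in\mc V$ satisfies
\begin{align}\label{testu}
\langle u,v\rangle_s+\int v\cdot(u\cdot\nabla)u\,dx=\int f\cdot v\,dx,\qquad\int v\cdot\nabla|u|^2\,dx=0 .
\end{align}
In particular $\|u\|_s^2=\int f\cdot u\,dx$, and $u$ is a Leray solution.

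Let $v$ be any Leray solution, and take $\phi=u_\eps$ in \eqref{weak}. By scaling, $u_\eps\to u$ in $H^2$ as $\eps\to0$. The cubic term converges by dominated convergence, in view of \eqref{cutbound} and Hardy's inequality. Thus
\begin{align}\label{testv}
\langle v,u\rangle_s-\int v\cdot(v\cdot\nabla)u\,dx=\int f\cdot u\,dx .
\end{align}
Put $w=v-u$. The energy inequality for $v$, together with \eqref{testu}, \eqref{testv} and \eqref{small}, gives
\[
\|w\|_s^2\le\int f\cdot(v+u)\,dx-2\langle u,v\rangle_s=-\int v\cdot(w\cdot\nabla)u\,dx=-\int w\cdot(w\cdot\nabla)u\,dx\le\frac12\|w\|_s^2 .
\]
So $v=u$, which proves (a). By Lemma \ref{bounded} a bounded weak solution would be a Leray solution, and hence equal to the unbounded field $u$. This proves (c).

For the last assertion, construct $u$ and $f$ on $\TT^{n-\ell}$. Extend them to $\TT^{n-\ell}\times\TT^\ell$ independently of the last $\ell$ variables, with the last $\ell$ components equal to zero. Lemma \ref{hardyT} again gives \eqref{small}, and the argument above is unchanged.
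\end{proof}

\begin{proof}[Proof of Corollary \ref{attract}]
As in \eqref{testv}, we may use $u$ as a test field in \eqref{NSt}. Subtract the resulting identity from the energy inequality on $[t_0,t]$, and use \eqref{testu}. For $w=v-u$ this gives
\[
\frac12\|w(t)\|_{L^2}^2-\frac12\|w(t_0)\|_{L^2}^2\le-\int_{t_0}^t\Big(\|w\|_s^2+\int w\cdot(w\cdot\nabla)u\,dx\Big)dt'\le-\frac12\int_{t_0}^t\|w\|_{L^2}^2\,dt'
\]
for $t_0=0$ and almost every $t_0>0$. In particular $\|w(t)\|_{L^2}\le\|w(t')\|_{L^2}$ for almost every $t'<t$, and so $(1+t-t_0)\|w(t)\|_{L^2}^2\le\|w(t_0)\|_{L^2}^2$. Iterating over finer and finer partitions of $[0,t]$ gives the exponential bound. If $\|v(t_i)\|_{L^\infty}$ stayed bounded along a sequence $t_i\to\infty$, then the limit $u$ would be bounded, which is false.
\end{proof}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

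\begin{proof}[Proof of Lemma \ref{choice}]
From $\lambda(i+1)/\lambda(i)=(2s+i)/(s+i)$ we compute
\[
\gamma_2=2+\frac2s,\qquad\gamma_3=1+\frac2s,\qquad\gamma_4=\frac{4(s+2)(s+3)}{s(7s+11)},\qquad\gamma_5=\frac{(s+3)(s+4)}{s(3s+5)}.
\]
Each of these is decreasing in $s$. The same relation gives the two equivalent identities
\begin{align}\label{gaps}
\frac{i+1}{\gamma_{i+1}}=\frac i{\gamma_i}+\frac s{s+i}\Big(1+\frac i{\gamma_i}\Big),\qquad g_i:=\gamma_i-\gamma_{i+1}=\gamma_{i+1}\frac{s(\gamma_i-1)+(s-1)i}{(s+i)(i+1)}.
\end{align}
We have $\gamma_i\to0$ because $s>1$. By the first identity, $\gamma_i<1$ implies $\gamma_{i+1}<1$. By the second, as long as $\gamma_i\ge1$ the gaps $g_i$ are positive and strictly decreasing, since $i/((s+i)(i+1))$ decreases for $i\ge2$. In particular the resonances greater than $1$ are distinct. This gives the first part of (a).

If $s=2$, take $j=4$. Then $\gamma_j=8/5$, and $2s+1-\gamma_j=17/5$ exceeds the largest resonance $\gamma_2=3$. The left side in (b) equals $\kappa^2(2+\kappa^2)/((4+\kappa^2)(9+\kappa^2))$, so (b) holds.

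Now let $s<2$, and let $\mc G$ be the set of resonances in $[s,s+1]\subset(1,2s)$. It consists of consecutive terms of the sequence and does not contain $\gamma_2$. We claim that $\mc G$ is not invariant under the reflection $\gamma\mapsto2s+1-\gamma$ of this interval. This is clear if $\mc G$ has at least three elements, since then its first and last gaps differ. There are three cases.

If $\gamma_3>s+1$, we use
\[
g_3+g_4=\frac{2s^2+4s-2}{3s^2+5s}<\frac23,\qquad g_4<\frac13 .
\]
The three terms which follow the last resonance above $s+1$ therefore all exceed $s$. So $\mc G$ has at least three elements.

If $\gamma_3\le s+1$ and $s\le8/5$, then $\gamma_5\ge23/14>s$. So $\gamma_3,\gamma_4,\gamma_5\in\mc G$.

If $8/5<s<2$, then $\gamma_3=\max\mc G$. If $\mc G$ were invariant, we would have
\[
\min\mc G=2s+1-\gamma_3>\frac{39}{20}>\frac{69}{37}>\gamma_4 .
\]
Hence $\mc G=\{\gamma_3\}$ and $2\gamma_3=2s+1$, that is, $2s^2-s-4=0$. This forces $s<17/10$. But then $\gamma_4>7/4>s$, so $\gamma_4\in\mc G$, a contradiction.

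This proves the claim, so some $\gamma_j\in[s,s+1]$ satisfies (a). To prove (b) we may take $\kappa>0$, since both sides are even. The left side equals
\[
\frac{\kappa\,|\gamma_j+\ii\kappa|}{|\lambda(\ii\kappa)|}\sin\vartheta(\kappa),\qquad\vartheta(\kappa)=\arg\lambda(\ii\kappa)-\arctan\frac\kappa{\gamma_j}.
\]
Euler's product formula for $\Gamma$ gives
\[
\arg\lambda(\ii\kappa)=\arctan\frac\kappa s+\sum_{l\ge0}\Big(\arctan\frac\kappa{s+1+l}-\arctan\frac\kappa{2s+l}\Big).
\]
Since $s+1<2s<s+2$, the terms of the series are positive and their sum is less than $\arctan\frac\kappa{s+1}$. As $\gamma_j\ge s$, we obtain
\[
\arctan\frac\kappa{s+1}-\arctan\frac\kappa{2s}\le\vartheta(\kappa)<\pi .
\]
So the left side in (b) is positive for $\kappa>0$, and is at least a positive multiple of $\kappa^2$ near $0$. By Stirling's formula it is asymptotic to $\kappa^{2-s}\sin\frac{(s-1)\pi}2$ as $\kappa\to\infty$. This proves (b).
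\end{proof}

\end{document}
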